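# Rabi model with atomic dephasing: exact photon generation rate and asymptotic state of the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the Rabi Hamiltonian under Lindblad dephasing of the atom, at any coupling strength and detuning. We prove that the mean photon number is $\beta t-\beta_{1/2}\sqrt t+O(t^{3/8+\varepsilon})$ and give both coefficients in closed form. The rate $\beta$ is independent of the atomic frequency. It exceeds the accepted asymptotic rate, by a factor close to two at resonance when the dephasing is weak. The field becomes thermal in trace norm, and the system remembers only its initial parity. The accepted rate is recovered if the weak-coupling limit is taken before the long-time limit.

## I. Introduction

A two-level atom coupled to one cavity mode is described by the Rabi Hamiltonian ($\hbar=1$)

$$H=\omega n+\frac{\omega_0}{2}\sigma_z+g\sigma_x(a+a^\dagger),\qquad n=a^\dagger a. \tag{1}$$

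Here $\omega$ and $\omega_0$ are the cavity and atomic frequencies and $g$ is the coupling. White noise in the atomic frequency leads to the master equation

$$\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\gamma_{ph}(\sigma_z\rho\sigma_z-\rho). \tag{2}$$

We write $\Gamma=2\gamma_{ph}$ for the decay rate of the atomic coherence.

Werlang, Dodonov, Duzzioni and Villas-Bôas [1] found numerically that Eq. (2) creates photons from vacuum, with a linear growth of $\langle n\rangle$. They reported an asymptotic rate that decreases with $\omega+\omega_0$, and super-Poissonian statistics. In Ref. [2] they derived the estimate $2\Gamma g^2/[(\omega+\omega_0)^2+\Gamma^2]$ for $\langle n\rangle\ll1$, and noted that it is exact in the solvable case $\omega_0=0$.

Dodonov [3] then eliminated the atomic coherences and dropped rapidly oscillating terms, assuming $g\ll\omega,\omega_0$. He obtained

$$\beta_D=\frac{2\Gamma g^2}{\omega^2+\omega_0^2+\Gamma^2} \tag{3}$$

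as the rate at $t\to\infty$ for any initial state, in agreement with his simulations. To our knowledge this is the best available result.

Diffusive heating is also known in related models. It was obtained by adiabatic elimination for an oscillator coupled to a damped two-level system [4], and proved for an exactly solvable monitored oscillator [5]. For colored noise, Eq. (2) must be replaced by a dressed-state equation [6,7]. Our subject is Eq. (2) itself.

The difficulty is that the atom feels the coupling $g\sqrt n$, which grows without bound. An expansion in $g$ therefore does not control $t\to\infty$. We treat this limit without approximation, and find that Eq. (3) is not the asymptotic rate for any $g>0$ and $\omega_0\ne0$.

In Sec. II we state the main theorem and derive the basic estimates. Section III identifies the asymptotic state. In Sec. IV we compute the photon number and explain why Eq. (3) fits simulations at weak coupling. Section V discusses the results.

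## II. Pure dephasing

### A. Long-time behavior

Call a state *regular* if $\langle n^j\rangle<\infty$ for all $j$. The vacuum and all Fock, coherent, squeezed and thermal states are regular. The parity $\Pi=\sigma_z(-1)^n$ commutes with $H$ and $\sigma_z$, so $\Pi_0=\mathrm{Tr}\,\Pi\rho$ is conserved. Let $\rho_{th}(\bar n)$ be the thermal field state with mean photon number $\bar n$.

**Theorem 1.** *Let $\omega,g,\Gamma>0$ and $\omega_0\in\mathbb R$, and put*

$$\beta=\frac{2\Gamma g^2}{\omega^2+\Gamma^2},\qquad 
\beta_{1/2}=\sqrt{\frac\pi2}\;\omega_0^2\left(\frac{\Gamma}{\omega^2+\Gamma^2}\right)^{3/2}\coth\frac{\pi\Gamma}{2\omega}. \tag{4}$$

*For every regular initial state and every $\varepsilon>0$, as $t\to\infty$,*

$$\langle n\rangle=\beta t-\beta_{1/2}\sqrt t+O(t^{3/8+\varepsilon}), \tag{5}$$

$$\|\rho(t)-\rho_\infty(t)\|_1=O(t^{-1/8+\varepsilon}),\qquad 
\rho_\infty(t)=(1+\Pi_0\Pi)\,\tfrac12\mathbb I\otimes\rho_{th}(\beta t). \tag{6}$$

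*Moreover, $\langle n^j\rangle/(\beta t)^j\to j!$ for every $j$. For an arbitrary initial state, the trace norm in Eq. (6) still tends to zero.*

In particular, the reduced field state approaches $\rho_{th}(\beta t)$, the Mandel factor grows as $\beta t$, and $\langle\sigma_z\rangle\to0$.

The following picture is not used in the proof. At large field amplitude the coupling term dominates the atomic splitting. Dephasing then makes $\sigma_x$ a telegraph signal with correlation $e^{-\Gamma|t|}$, whose spectrum at $\omega$ gives $\beta$. The splitting matters only when the field passes through zero. There it causes Landau–Zener transitions [8] with probability of order $n^{-1/2}$, and these give the $\sqrt t$ term.

From now on $\omega=1$. Constants $C,c>0$ may depend on the parameters, the initial state and $\varepsilon$, but not on time.

### B. Phase-space equations

Let $X=a+a^\dagger$, $P=i(a^\dagger-a)$, $z=(x,p)$ and $r=|z|$. Write $\sigma_0=\mathbb I$ and $\sigma_{1,2,3}=\sigma_{x,y,z}$. An operator $B$ has four Wigner functions [9],

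$$W_\mu(z)=\frac1{2\pi}\mathrm{Tr}\big[B\,\sigma_\mu e^{i(pX-xP)}(-1)^n\big].$$

The operator $n$ has Weyl symbol $r^2/4-1/2$, and

$$\int W_0=\mathrm{Tr}B,\qquad |W_\mu|\le\frac{\|B\|_1}{2\pi},\qquad \|B\|^2:=\int|W|^2=\frac{\mathrm{Tr}B^\dagger B}{2\pi}.$$

We work in the class $\mathcal S$ of operators whose $W_\mu$ are Schwartz functions. Equivalently, $(n+1)^jB(n+1)^j$ is bounded for every $j$ [10]. Regular states belong to $\mathcal S$.

The solution of Eq. (2) is an average of unitary evolutions, in which $e^{-iHt}$ is interrupted by $\sigma_z$ at Poisson times. Since $[H,n]$ is linear in $a$ and $a^\dagger$, each of them increases $\|(n+1)^j\psi\|$ by at most a factor $e^{C_jt}$. The evolution therefore preserves $\mathcal S$ and does not increase the trace norm.

Put $R=p\partial_x-x\partial_p$ and $D=\partial_t+R$. In phase space $[X,\cdot\,]$ acts as $2i\partial_p$ and $\{X,\cdot\,\}$ acts as $2x$. Hence Eq. (2) is exactly

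$$\begin{aligned}
DW_0&=2g\,\partial_pW_1,\\
DW_1&=2g\,\partial_pW_0-\Gamma W_1-\omega_0W_2,\\
DW_2&=\omega_0W_1-\Gamma W_2-2gxW_3,\\
DW_3&=2gxW_2.
\end{aligned}\tag{7}$$

We use two symmetries. The first concerns the bilinear pairing $(F,W)=\sum_\mu\int F_\mu W_\mu$. The transpose of $\mathcal L$ is $\mathcal L^T=\Theta\mathcal L\Theta$, where $\Theta$ reverses $p$ and changes the sign of component 2.

The second is parity: if $B(t)$ is a solution, so is $\Pi B(t)$. Let $\hat W(k)=(2\pi)^{-1}\int e^{-ik\cdot z}W$ and $\mathcal FW(x,p)=\hat W(-p,x)$. The definition of $W_\mu$ gives

$$W[\Pi B]=(\mathcal FW_3,\,-i\mathcal FW_2,\,i\mathcal FW_1,\,\mathcal FW_0). \tag{8}$$

### C. Decay of purity and growth of moments

Dephasing damps only $W_1$ and $W_2$. To control the other components we use a modified energy, as in the theory of hypocoercivity [11,12], together with Nash's argument [13]. Let $m(z)=r^2/(1+r^2)$ and define

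$$\mathcal D(B)=\int\big(|W_1|^2+|W_2|^2+m|W_3|^2+m|\hat W_0|^2\big),$$

$$\|Z\|_*^2=\int\big(|Z_1|^2+|Z_2|^2+m^{-1}|Z_3|^2+m^{-1}|\hat Z_0|^2\big).$$

By Eq. (8), both are invariant under multiplication by $\Pi$.

**Lemma 1.** *There is a quadratic form $\mathcal E$, with $\frac12\|B\|^2\le\mathcal E(B)\le2\|B\|^2$, such that $\partial_tB=\mathcal LB+Z$ in $\mathcal S$ implies*

$$\dot{\mathcal E}\le-c\,\mathcal D(B)+C\|Z\|_*^2. \tag{9}$$

*Proof.* Take $Z=0$ first. Equation (7) gives

$$\frac{d}{dt}\|B\|^2=-2\Gamma\int(|W_1|^2+|W_2|^2).$$

For real $W$ define

$$Q(B)=\int\frac{g^{-1}xW_2W_3-xp\,(W_2^2+W_3^2)}{1+r^2}.$$

For complex $W$, add the contributions of the real and imaginary parts. Put $U=\omega_0W_1-\Gamma W_2$. Using $Rx=p$ and $R(xp)=p^2-x^2$, we find

$$\dot Q=\int\frac{-r^2W_3^2+(3x^2-p^2)W_2^2+g^{-1}W_3(pW_2+xU)-2xp\,W_2U}{1+r^2}.$$

Young's inequality gives

$$\dot Q\le-\tfrac12\int m|W_3|^2+C\int(|W_1|^2+|W_2|^2).$$

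By Eq. (8), the same bound holds for $Q(\Pi B)$ with $\hat W_0$ in place of $W_3$. Thus $\mathcal E=\|B\|^2+\eta\,[Q(B)+Q(\Pi B)]$ has the required properties for small $\eta>0$.

A source $Z$ adds cross terms. Every weight multiplying $W_3$ in $Q$ is at most $C\sqrt m$, so these terms are bounded by $C\mathcal D^{1/2}\|Z\|_*$. Young's inequality then gives Eq. (9). ∎

For $0<\kappa\le1$ we have $m\ge\kappa^2/2$ outside the disk of radius $\kappa$. Hence

$$\|B\|^2\le\frac{2}{\kappa^2}\mathcal D(B)+\pi\kappa^2\Big(\sup_{r\le\kappa}|W_3|^2+\sup_{|k|\le\kappa}|\hat W_0|^2\Big). \tag{10}$$

**Lemma 2.** *Let $B(t)\in\mathcal S$ solve Eq. (2), with $\|B(0)\|_1\le1$. For $j=0$ and for $j\ge2$,*

$$E_j:=\int r^{2j}|W|^2\le C_j(1+t)^{j-1}.$$

*In addition, $\int_0^t(1+s)\,\mathcal D(B(s))\,ds\le C\log(2+t)$.*

*Proof.* By Eq. (8), $|W_3|$ and $|\hat W_0|$ are both at most $1/2\pi$. Taking $\kappa^2=\pi\|B\|^2\le1/2$ in Eq. (10) gives $\mathcal D\ge\pi\|B\|^4/4$. So $\dot{\mathcal E}\le-c\mathcal E^2$, which proves the case $j=0$. Multiplying Eq. (9) by $1+t$ and integrating gives the bound on $\mathcal D$.

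For $j\ge2$, Eq. (7) and the inequalities of Young and Hölder give

$$\begin{aligned}
\dot E_j&=-2\Gamma\!\int\! r^{2j}(|W_1|^2+|W_2|^2)-4g\,\mathrm{Re}\!\int(\partial_pr^{2j})\,\overline{W_0}W_1\\
&\le CE_{j-1}\le CE_j^{1-1/j}E_0^{1/j}.
\end{aligned}$$

Thus $dE_j^{1/j}/dt\le C(1+t)^{-1/j}$, and the claim follows by integration. ∎

The Cauchy–Schwarz inequality with the weight $(1+t+r^2)^{j+1}$ now gives

$$\int(1+r^{2j})|W|\le C_j(1+t)^j,\qquad \langle n^j\rangle\le C_j(1+t)^j\qquad(j\ge0). \tag{11}$$

For the long-time analysis, fix a small $\varepsilon>0$ and a large time $T$, and set

$$L=T^{1/2+\varepsilon},\qquad \kappa=T^{-1/2+\varepsilon},\qquad \ell=T^{1/4}.$$

By Lemma 2, any polynomially weighted $L^1$ or $L^2$ norm of $W$ on $r>L$ is smaller than every power of $1/T$, uniformly for $t\le2T$. We call such terms negligible.

We write $Y\lesssim T^a$ if $|Y|\le CT^{a+C'\varepsilon}$ with an absolute constant $C'$. Since $\varepsilon$ is arbitrary, bounds of this form suffice for Theorem 1.

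## III. Asymptotic state

### A. Approximate solutions

We build approximate solutions of Eq. (7) by adding correctors to a solution of the heat equation, as in homogenization theory [14]. Let $D\phi=\beta\Delta\phi$ and define

$$v=\frac{2g}{1+\Gamma^2}(\partial_x+\Gamma\partial_p)\phi,\qquad \chi(x)=\frac{x}{x^2+\ell^2},$$

$$J\phi=\Big(\phi+g\partial_xv,\;v,\;0,\;\frac{\omega_0}{2g}\chi v\Big).$$

The relations $[R,\partial_x]=\partial_p$ and $[R,\partial_p]=-\partial_x$, with the value of $\beta$ in Eq. (4), give

$$Dv=2g\partial_p\phi-\Gamma v+\beta\Delta v,\qquad g(\Gamma\partial_x+\partial_p)v=\beta\Delta\phi+2g^2\partial_x\partial_p\phi.$$

Put $b(x)=\ell^2/(x^2+\ell^2)$. The residual $Z=(\partial_t-\mathcal L)J\phi$ is then

$$\begin{aligned}
Z_0&=g\beta\Delta\partial_xv,&\qquad Z_1&=\beta\Delta v-2g^2\partial_x\partial_pv,\\
Z_2&=-\omega_0bv,& Z_3&=\frac{\omega_0}{2g}(p\chi'v+\chi Dv).
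\end{aligned}\tag{12}$$

Since $|\chi'|\le b/\ell^2$ and $|\chi|\le rb/\ell^2$,

$$|Z_2|+m^{-1/2}|Z_3|\le C\Big(1+\frac r{\sqrt T}\Big)b(x)\big(|\nabla\phi|+|\nabla^3\phi|\big). \tag{13}$$

The terms containing $\omega_0$ are thus concentrated in the strip $|x|\le\ell$, which is much narrower than the width $\sqrt T$ of the state.

### B. Long wavelengths

**Lemma 3.** *For $B(t)$ as in Lemma 2, $t\le2T$ and $|k|\le\kappa$,*

$$2\pi\hat W_0(k,t)-e^{-\beta t|k|^2}\,\mathrm{Tr}B\lesssim T^{-1/8}.$$

*Proof.* Let $\phi(\tau,z)=\exp(-\beta\tau|k|^2+ik(\tau)\cdot z)$. Here $k(\tau)$ rotates so that $D\phi=\beta\Delta\phi$, and $k(0)$ is chosen so that $\Theta\phi(0)=e^{-ik\cdot z}$. Since $\mathcal L^T=\Theta\mathcal L\Theta$,

$$\frac d{ds}\big(\Theta J\phi(t-s),W(s)\big)=-\big(\Theta Z(t-s),W(s)\big).$$

We integrate from $s=0$ to $s=t$. We have $J\phi=(\phi,0,0,0)+O(\kappa)$ uniformly in $z$, and $\int|W|\le C$ by Eq. (11). So the pairing equals $2\pi\hat W_0(k,t)+O(\kappa)$ at $s=t$. At $s=0$ it equals $e^{-\beta t|k|^2}\mathrm{Tr}B+O(\kappa)$.

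The components $Z_0$ and $Z_1$ are uniformly $O(\kappa^3)$. They contribute $O(T\kappa^3)\lesssim T^{-1/2}$.

For $Z_2$ and $Z_3$ the region $r>L$ is negligible. On $r\le L$, the right side of Eq. (13) has $L^2$ norm $\lesssim\kappa(\ell L)^{1/2}\lesssim T^{-1/8}$. Their contribution is therefore $\lesssim T^{-1/8}\int_0^t\mathcal D^{1/2}ds$. By Cauchy–Schwarz and Lemma 2, this integral is at most $C\log T$. ∎

### C. Convergence in trace norm

The Wigner function of $\rho_{th}(\beta t)$ is

$$G=\frac{e^{-r^2/2V}}{2\pi V},\qquad V=2\beta t+1,$$

and it satisfies $DG=\beta\Delta G$. For $T/2\le t\le2T$, let $A\in\mathcal S$ be the operator with Wigner functions $(A_0,\dots,A_3)=JG$. Put

$$\delta=\rho-A-\Pi_0\Pi A.$$

Then $\partial_t\delta=\mathcal L\delta-Z-\Pi_0\Pi Z$.

We first bound the source. In Eq. (12), $Z_0$ and $Z_1$ contribute $O(T^{-4})$ to $\|Z\|_*^2$. The right side of Eq. (13) is at most $CT^{-3/2}b(x)e^{-cr^2/T}$. Hence

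$$\|Z\|_*^2\le CT^{-3}\ell\sqrt T=CT^{-9/4}.$$

Next we bound the two suprema in Eq. (10) for $\delta$. We have $2\pi\hat A_0=e^{-\beta t|k|^2}+O(|k|^2)$ and $\sup|A_3|\le CT^{-3/2}$. Lemma 3 for $B=\rho$, with Eq. (8), gives $\hat W_0[\delta]\lesssim T^{-1/8}$ on $|k|\le\kappa$.

The same argument applies to $\Pi\delta=\Pi\rho-\Pi_0A-\Pi A$, using Lemma 3 for $B=\Pi\rho$, whose trace is $\Pi_0$. By Eq. (8), it gives $W_3[\delta]\lesssim T^{-1/8}$ on $r\le\kappa$.

We now combine Eqs. (9) and (10), as in the Fourier splitting method [15]:

$$\dot{\mathcal E}(\delta)\le-c\kappa^2\mathcal E(\delta)+C\kappa^2T^{-5/4+C'\varepsilon}.$$

Between $T/2$ and $T$ the initial value of $\mathcal E$ is damped by $\exp(-cT^{2\varepsilon})$. This bounds $\mathcal E(\delta)$ on $[T,2T]$, and integrating Eq. (9) then bounds $\mathcal D(\delta)$:

$$\sup_{T\le t\le2T}\|\delta\|^2+\int_T^{2T}\mathcal D(\delta)\,dt\lesssim T^{-5/4}. \tag{14}$$

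The correctors in $JG$ have norm $O(1/T)$. Therefore

$$\|\rho-\rho_\infty\|\lesssim T^{-5/8}\qquad(T\le t\le2T). \tag{15}$$

Let $\mathsf P$ project onto $n\le T^{1+\varepsilon}$. Any state satisfies

$$\|\rho-\mathsf P\rho\mathsf P\|_1\le2\,[\mathrm{Tr}(1-\mathsf P)\rho]^{1/2}.$$

This is negligible for $\rho$ by Eq. (11), and for $\rho_\infty$ directly. The range of $\mathsf P$ has dimension $\lesssim T$, so

$$\|\mathsf P(\rho-\rho_\infty)\mathsf P\|_1\lesssim T^{1/2}T^{-5/8}=T^{-1/8}.$$

This proves Eq. (6). The same truncation gives $\mathrm{Tr}\,n^j(\rho-\rho_\infty)\lesssim T^{j-1/8}$, and hence $\langle n^j\rangle/(\beta t)^j\to j!$.

Finally, regular states are dense, the evolution contracts the trace norm, and $\Pi_0$ is continuous in the state. Convergence therefore extends to all initial states.

## IV. Photon generation rate

Section III already gives $\langle n\rangle/t\to\beta$. To reach the $\sqrt t$ term, we add to $n$ an observable $\sum_{\mu=1}^3f_\mu\sigma_\mu$ that cancels the atomic components of its time derivative.

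### A. Atomic response at large amplitude

Write $x=r\sin\theta$ and $p=r\cos\theta$, so that $R=\partial_\theta$. Components 1, 2 and 3 of $\mathcal L^T(r^2/4-1/2,f_1,f_2,f_3)$ vanish when

$$\begin{aligned}
\partial_\theta f_1&=\Gamma f_1-\omega_0f_2+gp,\\
\partial_\theta f_2&=\Gamma f_2+\omega_0f_1-2gxf_3,\\
\partial_\theta f_3&=2gxf_2.
\end{aligned}\tag{16}$$

On periodic functions of $\theta$ define

$$S_a\psi(\theta)=(a-\partial_\theta)^{-1}\psi=\int_0^\infty e^{-a\tau}\psi(\theta+\tau)\,d\tau.$$

Also put

$$f_1^0=-gS_\Gamma p=-g\,\frac{\Gamma p-x}{1+\Gamma^2},\qquad u=e^{2igp},$$

$$K=\tfrac12\big(\bar uS_{\Gamma/2}u+uS_{\Gamma/2}\bar u\big),\qquad h^*=-\omega_0^2S_\Gamma Kf_1^0,$$

where $u$ and $\bar u$ act by multiplication.

**Lemma 4.** *For $r$ beyond some $r_0$, Eq. (16) has a real solution that is periodic in $\theta$ and smooth in $(r,\theta)$. With $h=f_1-f_1^0$ and all norms in $L^2(d\theta)$,*

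$$\|f_2\|+\|f_3\|\le Cr^{1/2}\log r,\qquad \|h\|+\|\nabla h\|\le C\log^2r,$$

$$\|h-h^*\|\le Cr^{-1/2}\log^3r.$$

*Proof.* Set $y_\pm=u^{\pm1}(f_2\pm if_3)$. The large terms $2gx$ cancel, and Eq. (16) becomes

$$\begin{aligned}
f_1&=f_1^0+\tfrac{\omega_0}2S_\Gamma(\bar uy_++uy_-),\\
y_\pm&=-S_{\Gamma/2}\big(\omega_0u^{\pm1}f_1+\tfrac\Gamma2u^{\pm2}y_\mp\big).
\end{aligned}$$

We write this as $Y=Y^0+MY$, with $Y=(f_1,y_+,y_-)$ and $Y^0=(f_1^0,0,0)$.

Let $\lambda=2gr$ and $j=\pm1,\pm2$. We claim that multiplication by $u^j$ maps the Sobolev space $H^{1/2}$ of the circle to $H^{-1/2}$, with norm $O(\lambda^{-1/2}\log\lambda)$. To see this, consider $\int u^j\psi_1\psi_2\,d\theta$ for unit vectors $\psi_i\in H^{1/2}$, and split their Fourier series at $|l|=\lambda/4$.

- Each high part has $L^2$ norm $O(\lambda^{-1/2})$. Since $|u|=1$, terms containing a high part are $O(\lambda^{-1/2})$.
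- The coefficients of each low part have $\ell^1$ norm $O(\sqrt{\log\lambda})$. The Fourier coefficients of $u^j$ with $|l|\le\lambda/2$ are $O(\lambda^{-1/2})$ by van der Corput's lemma [16], because the phase $j\lambda\cos\theta-l\theta$ everywhere has a first or second derivative of modulus at least $c\lambda$.

This proves the claim. It also holds for $\partial_ru^j=2igj\cos\theta\,u^j$, since multiplication by $\cos\theta$ is bounded on $H^{1/2}$.

Each $S_a$ maps $H^{-1/2}$ boundedly to $H^{1/2}$. So, as operators on $H^{1/2}$,

$$\|M\|+\|\partial_rM\|\le Cr^{-1/2}\log r.$$

For large $r$ there is therefore a unique solution $Y=(1-M)^{-1}Y^0$. It is smooth in $r$, and both $Y$ and $\partial_rY$ are $O(r)$. Equation (16) gives smoothness in $\theta$, and uniqueness shows that $f$ is real.

Since $(MY^0)_1=0$ and $(M^2Y^0)_1=h^*$, we have

$$y_\pm=(MY)_\pm,\qquad h=(M^2Y)_1,\qquad h-h^*=(M^3Y)_1.$$

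These identities give the bounds on $f_2$, $f_3$, $h$, $\partial_rh$ and $h-h^*$. The angular derivative is bounded using $\partial_\theta h=\Gamma h-\omega_0f_2$. ∎

### B. The square-root term

Let $\zeta(r)$ be smooth, equal to 0 for $r\le r_0+1$ and to 1 for $r\ge r_0+2$. Put $\tilde h=\zeta h$ and

$$F=\big(r^2/4-1/2,\;f_1^0+\tilde h,\;\zeta f_2,\;\zeta f_3\big).$$

Equation (16) and the identity $-2g\partial_pf_1^0=\beta$ give, for $W=W[\rho]$,

$$\frac d{dt}(F,W)=\beta-2g\int W_0\,\partial_p\tilde h-\omega_0\int(1-\zeta)f_1^0W_2. \tag{17}$$

We integrate this exact identity over $[T,2T]$. There are three error terms.

(i) The last term of Eq. (17) has compact support in $z$. It contributes at most $C\int_T^{2T}\mathcal D(\rho)^{1/2}dt\lesssim1$, by Lemma 2.

(ii) At the endpoints, $(F,W)-\langle n\rangle=\sum_{\mu\ge1}\int F_\mu W_\mu$. On $r\le L$, the $L^2$ norms are $\lesssim T$ for $F_1$ and $\lesssim T^{3/4}$ for $F_2$ and $F_3$. Since $W_1[\rho_\infty]=0$, Eq. (15) gives $\|W_1\|\lesssim T^{-5/8}$. Lemma 2 gives $\|W_2\|+\|W_3\|\le CT^{-1/2}$. The sum is therefore $\lesssim T^{3/8}$.

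(iii) We replace $W_0$ by $G$ in the second term. Up to negligible terms, $\tilde h$ may be cut off smoothly at $r\sim L$. The resulting function $h_L$ has $\|h_L\|_{H^1}\lesssim T^{1/2}$. Because $|k|^2/m(k)=1+|k|^2$,

$$\Big|\int(W_0-G)\,\partial_ph_L\Big|\le\|h_L\|_{H^1}\Big(\int m|\hat W_0-\hat G|^2\Big)^{1/2}.$$

Now $W_0-G=W_0[\delta]+g\partial_xv+\Pi_0\mathcal FA_3$. The last two terms have squared $L^2$ norms $O(T^{-5/2})$. So the integral in parentheses is at most $C\mathcal D(\delta)+CT^{-5/2}$. By Eq. (14) and Cauchy–Schwarz in time, the error is $\lesssim T^{1/2}\,T^{1/2}\,T^{-5/8}=T^{3/8}$.

It remains to evaluate the main term. Integration by parts and Lemma 4 give

$$-2g\int G\,\partial_p\tilde h=-\frac{2g}V\int p\tilde hG=-\frac{2g}V\int ph^*G+O(V^{-3/4}\log^3V). \tag{18}$$

The transpose of $S_\Gamma$ sends $p$ to $(\Gamma p+x)/(1+\Gamma^2)$. Hence

$$\int ph^*G=\frac{g\omega_0^2}{(1+\Gamma^2)^2}\,I(V),$$

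$$I(V)=\int_0^\infty\! d\tau\,e^{-\Gamma\tau/2}\int G\,(\Gamma p+x)(\Gamma p_\tau-x_\tau)\cos[2g(p_\tau-p)],$$

where $x_\tau=x\cos\tau+p\sin\tau$ and $p_\tau=p\cos\tau-x\sin\tau$.

For centered, jointly Gaussian variables,

$$\mathbb E[\xi_1\xi_2\cos\xi_3]=\big(\mathbb E[\xi_1\xi_2]-\mathbb E[\xi_1\xi_3]\,\mathbb E[\xi_2\xi_3]\big)\,e^{-\mathbb E[\xi_3^2]/2}.$$

This yields

$$\begin{aligned}
I(V)=V\int_0^\infty& e^{-\Gamma\tau/2-4g^2V(1-\cos\tau)}\Big\{(\Gamma^2-1)\cos\tau-2\Gamma\sin\tau\\
&+4g^2V\big[\sin\tau+\Gamma(1-\cos\tau)\big]^2\Big\}\,d\tau.
\end{aligned}$$

For large $V$ we apply Laplace's method at the points $\tau=2\pi j+s$, $j\ge0$. The leading integrand there is

$$e^{-\pi\Gamma j}\,(\Gamma^2-1+4g^2Vs^2)\,e^{-2g^2Vs^2}.$$

Its integral over $s\in\mathbb R$ is $e^{-\pi\Gamma j}\,\Gamma^2\sqrt{\pi/(2g^2V)}$. The correction is $O(e^{-\pi\Gamma j}/V)$, uniformly in $j$. The point $j=0$ counts one half, and $\frac12+\sum_{j\ge1}e^{-\pi\Gamma j}=\frac12\coth(\pi\Gamma/2)$. Thus

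$$I(V)=\frac{\Gamma^2}{2g}\sqrt{\frac{\pi V}2}\,\coth\frac{\pi\Gamma}2+O(1).$$

With $V=2\beta t+1$, the leading part of Eq. (18) is

$$-\frac{g\omega_0^2\Gamma^2}{2(1+\Gamma^2)^2}\sqrt{\frac{\pi}{\beta t}}\,\coth\frac{\pi\Gamma}{2}=-\frac{\beta_{1/2}}{2\sqrt t}.$$

The remainder integrates to $\lesssim T^{1/4}$. Collecting all terms,

$$\langle n\rangle_{2T}-\langle n\rangle_T-\beta T+\beta_{1/2}\big(\sqrt{2T}-\sqrt T\big)\lesssim T^{3/8}.$$

Summing over $T=t/2,\,t/4,\dots$, down to a fixed time, proves Eq. (5). Rescaling time restores $\omega$ and completes the proof of Theorem 1. ∎

### C. Weak coupling

Put $\Lambda=1+\omega_0^2+\Gamma^2$, so that $\beta_D=2\Gamma g^2/\Lambda$. The formula below, without its error bound, is due to Dodonov [3].

**Theorem 2.** *Fix $\omega_0$, $\Gamma$, a regular initial state and $s>0$. As $g\to0$, uniformly for $t\le s/g^2$,*

$$\langle n\rangle_t-\langle n\rangle_0=\beta_Dt-\frac{\omega_0}\Lambda\big(\langle\sigma_z\rangle_t-\langle\sigma_z\rangle_0\big)+O(g).$$

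*Proof.* Write $X_\mu=\langle\sigma_\mu X\rangle$, $P_\mu=\langle\sigma_\mu P\rangle$ and $\alpha=\langle\sigma_z(XP+PX)\rangle$. Equation (7) gives the moment equations (compare Ref. [2])

$$\begin{aligned}
\langle\dot n\rangle&=-gP_1,\qquad \langle\dot\sigma_z\rangle=2gX_2,\\
\dot X_1&=P_1-\omega_0X_2-\Gamma X_1,\\
\dot P_1&=-X_1-\omega_0P_2-\Gamma P_1-2g,\\
\dot P_2&=-X_2+\omega_0P_1-\Gamma P_2-g\alpha.
\end{aligned}$$

They combine into

$$\frac d{dt}\Big[\Lambda\langle n\rangle+\omega_0\langle\sigma_z\rangle-g(\Gamma P_1-X_1-\omega_0P_2)\Big]=2\Gamma g^2-g^2\omega_0\alpha. \tag{19}$$

We also have

$$\alpha=\frac d{dt}\langle\sigma_zX^2\rangle-2g\langle\sigma_yX^3\rangle.$$

The theorem follows by integration if $\langle(n+1)^2\rangle$ is bounded for $t\le s/g^2$, uniformly in small $g$.

To prove this bound, write the Heisenberg generator as $\mathcal L_0^T+g\mathcal L_1^T$. Consider the finite-dimensional space of polynomials in $X,P$ of degree at most three, multiplied by $\sigma_x$ or $\sigma_y$. On it $\mathcal L_0^T$ is invertible, because all its eigenvalues have real part $-\Gamma$.

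This space contains $\mathcal L_1^T(n+1)^2$, so it contains a Hermitian $O_1$ with $\mathcal L_0^TO_1=-\mathcal L_1^T(n+1)^2$. For $O=(n+1)^2+gO_1$ we get $\mathcal L^TO=g^2\mathcal L_1^TO_1$.

Every Hermitian polynomial of degree at most four lies between $\pm C(n+1)^2$. So for small $g$ we have $O\ge\frac12(n+1)^2$ and $d\langle O\rangle/dt\le Cg^2\langle O\rangle$, with $C$ independent of $g$. Gronwall's inequality gives the bound. ∎

Evaluating $\langle n\rangle$ at $t=s/g^2$, Theorems 1 and 2 show that the two limits do not commute when $\omega_0\ne0$:

$$\lim_{s\to\infty}\lim_{g\to0}\frac{\langle n\rangle}s=\frac{2\Gamma}{1+\omega_0^2+\Gamma^2},\qquad 
\lim_{g\to0}\lim_{s\to\infty}\frac{\langle n\rangle}s=\frac{2\Gamma}{1+\Gamma^2}.$$

Equation (19) identifies the term responsible. The rate is $\beta_D$ exactly when $\omega_0\alpha$ averages to zero. Inserting Eq. (5), and using $X_\mu,P_\mu=O(\sqrt t)$, we find instead for $\omega_0\neq0$

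$$\lim_{t\to\infty}\frac1t\int_0^t\alpha\,dt'=-\frac{2\Gamma\omega_0}{1+\Gamma^2}.$$

This value is independent of $g$. The rapidly oscillating correlation $\alpha$ therefore acquires a finite mean, however weak the coupling.

## V. Discussion and concluding remarks

We have proved the linear photon growth observed in Ref. [1], at all couplings, and found its exact rate and first correction. The dependence of the slope on $\omega_0$ reported in Refs. [1–3] is a transient. At long times the atomic frequency first enters through the $\sqrt t$ term, whose coefficient does not depend on $g$. The super-Poissonian statistics of Ref. [1] develop into thermal statistics.

The ratio of the exact rate to Eq. (3) is

$$\frac{\beta}{\beta_D}=1+\frac{\omega_0^2}{\omega^2+\Gamma^2}.$$

It is close to two at resonance when $\Gamma\ll\omega$, and it is arbitrarily large for $\omega_0\gg\omega,\Gamma$. For the parameters $\omega=\omega_0=1$ and $g=\gamma_{ph}=0.1$ of Ref. [1], the formulas give $\beta\approx3.85\times10^{-3}$, $\beta_D\approx1.96\times10^{-3}$ and $\beta_{1/2}\approx0.35$.

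The two terms of Eq. (5) are equal in size at $t=(\beta_{1/2}/\beta)^2$. This time scales as $g^{-4}$ and is about $8\times10^3$ in the example. It lies far beyond the window of Theorem 2, which suggests why the simulations did not reveal the true rate. We have not described the crossover between the two regimes.

The error exponents in Theorem 1 are not claimed to be optimal, and its constants are not uniform in the parameters. The theorem concerns a lossless cavity and white dephasing noise. Damping, or a noise spectrum that is not flat up to frequencies of order $g\sqrt n$ [6], can limit the growth and requires a separate analysis.
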